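# Avoided Band Crossings: The Exact Limit for Tuning a Metal into an Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak a Harper potential can be and still localize a chain whose band has avoided crossings with periodic bands. Optimized over all couplings, the threshold is a product of decay factors of the periodic chains, and the pattern of twists decides which chains enter. It is the same for every irrational flux. For the three-band model of Ketzmerick, Kruse, and Geisel it equals $V/t=A^2-2-A\sqrt{A^2-4}$ at every offset $A>2$. Crossings without twist, with any number of distant bands, cannot lower the threshold at all.

---

A chain with hopping $t$ and an incommensurate cosine potential of amplitude $V$ is a metal for $V/t<2$ and an insulator for $V/t>2$ [1]. This is a statement about one isolated band. Ketzmerick, Kruse, and Geisel [2] discovered that avoided band crossings (ABCs) move the transition. They coupled such a Harper chain with strength $\epsilon$ to two periodic chains at offsets $\pm A$. To second order, $V/t$ is multiplied by $1+2\epsilon^2/A^2$ if the crossing bands have opposite dispersion, which they call a *twist*, and by $1-2\epsilon^2/A^2$ otherwise. Numerically they saw a metal turn into an insulator. Second-order theory cannot say how far this effect goes. What is the weakest potential that ABCs can localize, and is the twist really needed?

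Later studies of coupled Harper chains located mobility edges numerically or for special solvable couplings [3]. Han and Schlag [4] proved localization for block operators whose Lyapunov exponents are all positive, and treated weakly coupled Harper chains. The global theory of analytic cocycles [5,6] and its relation to Aubry duality [7] supply the tools we use. Closest to our construction, Ye and You [8] adjust the coefficients of a trigonometric potential to obtain a prescribed reduced cocycle, by a KAM scheme at large coupling and Diophantine frequency. To our knowledge, none of these works determines a threshold optimized over the couplings.

Here we answer both questions exactly, for any number of chains and with no small coupling parameter. The optimal couplings come from a topological argument applied to Chambers' formula [9]. We then specialize to the model of Ref. [2], where we also sum the second-order renormalization to all orders in $\epsilon/A$.

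We measure energies in units of the Harper hopping, put $V=2g$ and $\omega=2\pi\alpha$ with $\alpha$ irrational, and write $(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1}$. The Harper chain $0$ is coupled to periodic chains $j=1,\dots,r$:

$$
\begin{aligned}
(H\Psi)^0&=\big[\Delta+a_0+2g\cos(x+n\omega)\big]\psi^0+\sum_j\epsilon_j\psi^j,\\
(H\Psi)^j&=(t_j\Delta+a_j)\psi^j+\epsilon_j\psi^0 .
\end{aligned}\tag{1}
$$

Chain $j$ is *twisted* if $t_j<0$ and *untwisted* if $t_j>0$. We fix the $t_j$, the offsets $a_1,\dots,a_r$, and an energy $E$ outside the uncoupled periodic bands. Then

$$p_j=(E-a_j)/t_j,\qquad |p_j|=2\cosh G_j$$

defines the decay rate $G_j>0$ of chain $j$ at energy $E$. We assume that the $p_j$ are distinct. A *tuning* is a choice of the real numbers $a_0,\epsilon_1,\dots,\epsilon_r$.

Consider first the periodic case $g=0$. Eliminating the chains $j\ge1$ from a plane wave with $\tau=2\cos k$ gives $f(\tau)=0$, where

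$$f(\tau)=\tau+b_0+\sum_{j}\frac{b_j}{\tau-p_j}=\frac{P(\tau)}{Q(\tau)},\qquad Q=\prod_j(\tau-p_j).\tag{2}$$

Here $b_0=a_0-E$ and $b_j=-\epsilon_j^2/t_j$, so a twist means a positive residue. As $b$ runs through $\mathbb R^{r+1}$, $P$ runs through all real monic polynomials of degree $r+1$.

Order the poles on each half-axis by their distance from the origin. The *outer neighbor* of a chain is the next chain outward on its half-axis. For the outermost chain it is a fictitious untwisted chain at infinity. Call a chain *active* if exactly one of it and its outer neighbor is twisted. There is exactly one pattern in which all chains are active: on each half-axis the outermost chain is twisted and the types alternate inward.

If all $b_j\neq0$, then $f$ tends to infinities of opposite sign at the two ends of the interval between an inactive pole and its outer neighbor. Therefore

$$\text{each inactive chain $j$ forces its own real zero $z_j$ of $P$, with } z_j/p_j>1.\tag{3}$$

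Now let $g>0$. With $\psi^0=\psi$ and $\psi^j=-\epsilon_j\phi^j/t_j$, the equation $H\Psi=E\Psi$ becomes

$$\big[\Delta+b_0+2g\cos(x+n\omega)\big]\psi+\sum_jb_j\phi^j=0,\qquad(\Delta-p_j)\phi^j=\psi .\tag{4}$$

This system makes sense for every real $b$. Its transfer matrix $\mathcal T$ has Lyapunov exponents $\pm\gamma_i$ with $0\le\gamma_0\le\dots\le\gamma_r$. They are those of $H$, also when some $\epsilon_j=0$, since (4) is then block triangular. The localization length is $1/\gamma_0$.

Eliminating the $\phi^j$ leaves the operator $f(\Delta)+2g\cos(x+n\omega)$. Its Aubry dual is $g\Delta+f(2\cos(k+n\omega))$, whose transfer matrix is, up to signs,

$$\hat{\mathcal T}(k)=\begin{pmatrix}f(2\cos k)/g&-1\\1&0\end{pmatrix}.$$

Let $L(y)$ be the Lyapunov exponent of $\hat{\mathcal T}$ on the line $\operatorname{Im}k=y$, for $|y|<G_{\min}=\min_jG_j$, and let $\hat\gamma=L(0)$. An energy in the spectrum of $H$ is called *insulating* if $\gamma_0>0$ and *metallic* if $\hat\gamma>0$. Lemma 2 below shows that these two cases exclude each other.

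**Theorem 1.** *Let $S$ be the set of active chains and*

$$g_S=\prod_{j\in S}e^{-G_j}.$$

*(a) If $g>g_S$, some tuning makes $E$ insulating. If all chains are active, the largest inverse localization length that a tuning can give to an insulating $E$ is exactly*

$$\gamma_0=\min\Big\{G_{\min},\ \frac{\ln(g/g_S)}{r+1}\Big\}.\tag{5}$$

*(b) Suppose that all chains are active, or that $\min_j|p_j|\ge24|S|+42$. If $g\le g_S$, no tuning makes $E$ insulating. If $g<g_S$, every tuning has $\hat\gamma\ge\ln(g_S/g)$. Then $E$ is metallic or lies in a gap, and it is not an eigenvalue for any $x$.*

Thus a single twisted crossing lowers the threshold from $g=1$ to exactly $e^{-G_1}$. Alternating twists lower it exponentially in the number of chains. If all chains are distant and twisted, only the outermost one on each half-axis counts. If all are untwisted and $|p_j|\ge42$, then $S$ is empty, and no number of chains and no couplings can localize a metal.

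There is a simple picture behind the product. By a classical result of Chebyshev and Markov [10], the least possible value of $\max_{[-2,2]}|P/Q|$ over monic $P$ of degree $r+1$ is $2\prod_je^{-G_j}$. So the effective dispersion $f$ can be made as narrow as a cosine band with hopping $\prod_je^{-G_j}$, and no narrower. Such flattening needs all zeros of $P$ inside $[-2,2]$, whereas by (3) an inactive chain pins one zero beyond its pole. This picture is not a proof, because for long-range hopping the bandwidth does not determine the transition.

The proof uses three published results.

* **Continuity** ([6], Theorem 1.5). The phase-averaged Lyapunov exponents of an analytic matrix cocycle over a circle rotation are jointly continuous in the matrix function and the frequency at every irrational frequency. The approximating frequencies may be rational.
* **Regularity** ([5], Theorem 6). An analytic $SL(2,\mathbb C)$ cocycle with irrational frequency and $L(0)>0$ is uniformly hyperbolic if and only if $L(y)$ is affine near $y=0$.
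* **Borsuk's theorem** [11]. A continuous odd map from a centered ball in $\mathbb R^n$ to $\mathbb R^n$, with no zero on the boundary, has odd Brouwer degree.

We approximate $\alpha$ by reduced fractions $m/q$ with *odd* $q\ge3$. For such a frequency put $\tau_n=2\cos(k+n\omega)$ and $u=2\cos qk$, and define $T_q$ by $T_q(2\cos k)=2\cos qk$. Then $\prod_{n=1}^q(\tau_n-z)=u-T_q(z)$.

In the eigenbasis of $\Delta$, the Bloch determinant of (4) is

$$D(k,x)=\det\Big[P(\tau_n)\delta_{nn'}+gQ(\tau_n)\big(e^{ix}\delta_{n+1,n'}+e^{-ix}\delta_{n-1,n'}\big)\Big]_{n,n'\in\mathbb Z_q}.\tag{6}$$

Expanding it gives a formula of Chambers' type,

$$D=R(u)+2g^q\cos(qx)\prod_j\big(u-T_q(p_j)\big),\tag{7}$$

$$R=\sum_M(-g^2)^{|M|}\prod_{n\text{ paired}}Q(\tau_n)\prod_{n\text{ unpaired}}P(\tau_n).\tag{8}$$

Here $M$ runs over all collections of disjoint nearest-neighbor pairs on the ring $\mathbb Z_q$. The sum (8) is even in $k$ and invariant under $k\to k+\omega$, so it is a real polynomial in $u$. The term $M=\emptyset$ has the highest degree, so $R$ is monic of degree $r+1$.

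The first lemma adapts the multiplicative Jensen formula of Ref. [7] to a rational $f$. The inequality in it is a form of Herman's bound [12]. Write

$$g_*=\prod_{j=1}^re^{-G_j},\qquad J(y)=\sum_{i=0}^r\max(\gamma_i,y),\qquad B(y)=\ln g+\sum_j\max(G_j,y).$$

**Lemma 1.** *For every real $b$ we have $J(y)\ge B(y)$ for all $y\ge0$, and*

$$J(y)=L(y)+\ln(g/g_*)\qquad(0\le y<G_{\min}).\tag{9}$$

*Proof.* Let $\langle\cdot\rangle$ denote the average over the real phases, and put

$$J_q(y)=q^{-1}\langle\ln|D(k+iy,x)|\rangle .$$

By Floquet theory, $e^{i(r+1)qk}D$ is, up to a sign, the characteristic polynomial of the $q$-step transfer matrix in the variable $e^{iqk}$. Jensen's formula in $k$ therefore gives $J_q(y)=\langle\sum_i\max(\gamma_i(x),y)\rangle$, where $\gamma_i(x)$ are the exponents of the periodic problem. This is the phase-averaged top exponent of the analytic cocycle

$$\bigoplus_{l=0}^{r+1}e^{(r+1-l)y}\wedge^l\mathcal T .$$

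At frequency $\alpha$ the top exponent of the same cocycle is $J(y)$. By continuity,

$$J_q(y;b^{(q)})\to J(y;b)\quad\text{whenever } m/q\to\alpha,\ b^{(q)}\to b.\tag{10}$$

Now average over $x$ first. By (8), the trace of the $q$-step product of $\hat{\mathcal T}$ is $w=R/(g^q\prod_nQ(\tau_n))$. Moreover, $\langle\ln|w+2\cos qx|\rangle$ is the logarithm of the spectral radius of an $SL(2,\mathbb C)$ matrix with trace $w$. Hence (7) gives $J_q(y)=L_q(y)+B(y)$, where $L_q\ge0$ is the dual exponent at frequency $m/q$. Both claims follow as $q\to\infty$, using continuity also for $\hat{\mathcal T}$. ∎

**Lemma 2.** *$E$ lies in the spectrum if and only if $\gamma_0\hat\gamma=0$. If $\hat\gamma>0$, then $E$ is not an eigenvalue.*

*Proof.* By elimination and Aubry duality, $H-E$ is invertible exactly when the dual operator is. This in turn is equivalent to uniform hyperbolicity of $\hat{\mathcal T}$ [13]. Off the spectrum both Green's functions decay exponentially, so both exponents are positive. Conversely, if both are positive, (9) shows that the even function $L$ is constant near $0$. By regularity $\hat{\mathcal T}$ is uniformly hyperbolic, so $E$ is not in the spectrum.

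The second claim is Delyon's argument [14]. The Fourier transform of an eigenvector gives a nonzero solution $e^{inx}\hat\psi(k+n\omega)$ of the dual equation for a set of $k$ of positive measure. Since $\hat\psi\in L^2$, this solution is polynomially bounded in both directions for almost every $k$. By Oseledets' theorem that is impossible if $\hat\gamma>0$. ∎

We can now construct the optimal tuning.

*Proof of Theorem 1(a).* The active chains, taken by themselves, form the alternating pattern. Switching off the others adds only the positive exponents $G_j$ and does not affect whether $E$ is in the spectrum. So we may assume that all chains are active, and then $g_S=g_*$. Let

$$O=\{b:\ t_jb_j<0\text{ for all } j\ge1\}.$$

The tunings correspond to the closure of $O$.

*Step 1: for every odd $q$ there is $b^{(q)}\in O$ with $R(u)=u^{r+1}$.* Let $\Phi_g(b)\in\mathbb R^{r+1}$ be the vector of coefficients of $R-u^{r+1}$. Write $P=\tau Q+\tilde P$. The polynomial $\tilde P$ has degree at most $r$, is linear in $b$, and vanishes identically only for $b=0$.

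By (8), $\Phi_g$ is a polynomial map of degree $q$ in $b$, with leading homogeneous part $\prod_n\tilde P(\tau_n)$. This part is independent of $g$, is odd in $b$, and is nonzero for $b\ne0$. Hence all zeros of the maps $\Phi_{g'}$, $0\le g'\le g$, lie inside one ball. On a large enough ball these maps have the same degree as their leading part, and that degree is odd by Borsuk's theorem.

No zero of $\Phi_{g'}$ has $b_j=0$ for some $j\ge1$. Indeed, $P$ and $Q$ would then both vanish at $p_j$. By (8), $R$ would vanish at $u=T_q(p_j)\ne0$, whereas $u^{r+1}$ does not.

At $g'=0$ we have $R=\prod_i(u-T_q(\zeta_i))$, where $\zeta_i$ are the roots of $P$. At a zero of $\Phi_0$ all $T_q(\zeta_i)$ vanish, so all $\zeta_i$ lie in $(-2,2)$. By (3), the sign pattern of $b$ then has no inactive chain, which means $b\in O$.

Thus $\Phi_0$ has odd degree on the part of the ball inside $O$. No zero meets the boundary of this region as $g'$ increases to $g$. So $\Phi_g$ has odd degree there too, and it has a zero in $O$.

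*Step 2: the exponents of this tuning.* Insert $R=u^{r+1}$ in (7). On $\operatorname{Im}k=y$ we have $|u|\le2e^{qy}$ and $|u-T_q(p_j)|\le4e^{q\max(G_j,y)}$, which bounds $J_q$ from above. For a lower bound use

$$\langle\ln|w+2c\cos qx|\rangle\ge\max\big(\ln|c|,\ \ln|w/2|\big),$$

and then average over $k$. Uniformly in $y\ge0$, the two bounds give

$$J_q(y;b^{(q)})=\max\{(r+1)y,\ B(y)\}+O(1/q).\tag{11}$$

*Step 3: the $b^{(q)}$ are bounded.* Each $\tilde P\neq0$ is free of zeros on some ellipse $\tau=2\cos(k+iy)$ with $y\in[0,1]$. By compactness of the unit sphere there is $c>0$ such that, for every $b$, one of these ellipses has $|\tilde P|\ge c|b|$ throughout.

On that ellipse each diagonal entry in (6) exceeds the sum of the off-diagonal moduli in its row by at least $c|b|-C$, with $C$ independent of $q$ and $b$. If $c|b|>C$, Gershgorin's theorem gives $J_q(y)\ge\ln(c|b|-C)$. Comparison with (11) bounds $|b^{(q)}|$ uniformly in $q$.

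*Step 4: the limit.* A subsequence of $b^{(q)}$ converges to a tuning. By (10) and (11), this tuning has

$$J(y)=\max\{(r+1)y,\ B(y)\}.\tag{12}$$

For $g>g_*$ we get $J(0)=B(0)=\ln(g/g_*)$, so $\hat\gamma=0$ by (9), and $E$ is in the spectrum by Lemma 2. The exponent $\gamma_0$ is the point where $J$ starts to increase. By (12), this point is (5).

No tuning does better. An insulating $E$ has $\hat\gamma=0$, so $\sum_i\gamma_i=\ln(g/g_*)$, which gives one of the bounds in (5). Also $J\ge B$ with equality at $0$, and $B$ increases beyond $G_{\min}$. Hence $\gamma_0\le G_{\min}$. ∎

It remains to show that inactive chains are of no help. The idea is that the zeros (3) can only raise the dual exponent. We compare exponents on a complex line where the dual potential is large, as in Ref. [15].

*Proof of Theorem 1(b).* At $y=0$, Eq. (9) reads $\hat\gamma=\sum_i\gamma_i+\ln(g_*/g)$. Together with Lemma 2 this settles the case in which all chains are active.

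Otherwise put $s=|S|$ and $d=\min_j|p_j|\ge24s+42$, and let $g\le g_S$. By (3) we can factor

$$f=f_Sh,\qquad f_S=\frac{P_S}{\prod_{j\in S}(\tau-p_j)},\qquad h=\prod_{j\notin S}\frac{\tau-z_j}{\tau-p_j},$$

with $P_S$ real and monic of degree $s+1$, and with $z_j/p_j\ge1$. By continuity of roots this also holds if some couplings vanish. The function $f_S$ has the form (2) for the active chains alone, so Lemma 1 applies to it with $g_S$ in place of $g_*$.

Write $\ln h(\tau)=\sum_{j\notin S}\int_{p_j}^{z_j}d\zeta/(\zeta-\tau)$ and $\Lambda=\ln h(0)\ge0$. For $|\tau|\le d/3$ we have $|(\zeta-\tau)^{-1}-\zeta^{-1}|\le1/(2|\zeta|)$. Therefore

$$|\ln h(\tau)-\Lambda|\le\Lambda/2 .\tag{13}$$

Next we choose the line. The function $\rho(\tau)=(|\tau-2|+|\tau+2|)/2\ge|\tau|$ is 1-Lipschitz and equals $2\cosh y$ on the ellipse $\tau=2\cos(k+iy)$. One of the $s+2$ intervals $(2+8l,10+8l)$, $l=0,\dots,s+1$, contains no value of $\rho$ at a root of $P_S$. Let $2\cosh y$ be its midpoint, which is at most $8s+14\le d/3$.

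On this ellipse $|P_S|\ge4^{s+1}$ and $|\tau-p_j|\le\frac43|p_j|\le2e^{G_j}$. Hence $|f_S|\ge4g_S\ge4g$. By (13), the functions $v_\nu=f_Sh^\nu/g$ satisfy $|v_\nu|\ge4$ for $0\le\nu\le1$.

Consider the equation

$$\mu(k)=v_\nu(k)-1/\mu(k-\omega).\tag{14}$$

Its right side is a contraction on functions with $|\mu|\ge2$, on a thin strip around $\operatorname{Im}k=y$. The solution is holomorphic in $k$, smooth in $\nu$, and has $|\mu|\ge7/2$ on the line. The dual transfer matrix with potential $v_\nu$ maps $(\mu(k-\omega),1)$ to $\mu(k-\omega)\,(\mu(k),1)$. Its exponent is therefore $L_\nu=\langle\ln|\mu|\rangle$. Near $y$ this is an affine function whose slope $N$ is fixed by the winding number of $\mu$. In particular, $N$ does not depend on $\nu$.

Put $\theta=1/[\mu(k)\mu(k-\omega)]$, so that $|\theta|\le1/12$ and $v_\nu=\mu(1+\theta)$. Differentiating (14) shows that $\xi=\partial_\nu\ln\mu$ obeys

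$$\xi(k)=(1+\theta)\ln h+\theta\,\xi(k-\omega).$$

In the supremum norm on the line it follows that $\|\xi\|\le\frac{13}{11}\|\ln h\|$, and then

$$\|\xi-\ln h\|\le\tfrac{2}{11}\|\ln h\|\le\tfrac3{11}\Lambda .$$

Since $\operatorname{Re}\ln h\ge\Lambda/2$, we get $\operatorname{Re}\xi\ge0$. Thus $L_1(y)\ge L_0(y)$.

By (9), $N$ is the number of exponents below $y$, both for $f$ and for $f_S$. Applying (9) to each of them gives

$$\hat\gamma-\sum_{\gamma_i<y}\gamma_i=L_1(y)-Ny\ \ge\ L_0(y)-Ny\ \ge\ \ln(g_S/g).$$

This proves the bound on $\hat\gamma$. If $E$ were insulating, then $\hat\gamma=0$ and all $\gamma_i>0$, which forces $N=0$. But then $\hat\gamma=L_1(y)\ge\ln(7/2)$, a contradiction. The statement on eigenvalues follows from Lemma 2. ∎

We now return to the three-band model of Ref. [2]. It has $a_0=\lambda$, $a_\pm=\pm A-\lambda$, one common coupling $\epsilon$, and $t_\pm=\sigma$, where $\sigma=-1$ with twists and $\sigma=1$ without. For $\lambda=0$ and large $A$, the intermediate band is the part of the spectrum with $|E|\le A/2$.

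**Theorem 2.** *(a) Let $\sigma=-1$ and $A>2$. There are $\lambda$ and $\epsilon$ with an insulating energy between the two periodic bands, $|E+\lambda|<A-2$, if and only if*

$$V>A^2-2-A\sqrt{A^2-4}.\tag{15}$$

*One can then take $\lambda=E=0$.*

*(b) Let $\lambda=0$, and fix $g$ and $\kappa=\epsilon/A$ with $1+2\sigma\kappa^2\ne0$. For large $A$, every energy of the intermediate band obeys the one-band laws $\gamma_0=\max(0,\ln\bar g)$ and $\hat\gamma=\max(0,-\ln\bar g)$, with*

$$\bar g(E)=\frac{g}{|1+2\sigma\kappa^2|}\,\big[1+O(A^{-2})\big]\tag{16}$$

*uniformly in $E$ and $\alpha$.*

*(c) Let $\sigma=-1$, $\lambda=0$, $2\epsilon^2=A^2-3$, and $g=\tilde gA^{-2}$ with $\tilde g>1$ fixed. For large $A$ the whole intermediate band is insulating, and $\gamma_0\to\frac13\ln\tilde g$ uniformly on it.*

*Proof.* (a) The poles $p_\pm=\pm A-(E+\lambda)$ lie on opposite half-axes, so both chains are active. By concavity of $\operatorname{arccosh}$, $G_++G_-\le2G$, where $2\cosh G=A$. The right side of (15) equals $2e^{-2G}$, so Theorem 1(b) gives necessity.

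For sufficiency we need Step 1 with equal couplings. At $\lambda=E=0$, $P=\tau(\tau^2-A^2+2\epsilon^2)$ is odd and $Q$ is even. Substituting $k\to k+\pi$ in (8) shows that $R=u^3+C(\epsilon^2)u$. The polynomial $C$ has leading term $(2\epsilon^2)^q$. Also $C(0)=-T_q(A)^2<0$, because $R$ vanishes at $T_q(A)$ when $\epsilon=0$. So $C$ has a positive root, and Steps 2–4 apply unchanged.

(b) With $w=\sigma\tau-E$ we have

$$f=(1-\sigma)\tau+w\Big(1+\frac{2\epsilon^2}{A^2-w^2}\Big).\tag{17}$$

If $E$ is in the spectrum, then $|f(\tau)|\le2g$ for some $\tau\in[-2,2]$. There (17) gives $|w|\le4+2g$, so $E=O(1)$.

Put $c=1+2\sigma\kappa^2$. For $|\tau|\le A/2$ we have $f'(\tau)=c+O((1+|\tau|)^2/A^2)$. Hence, for a small fixed $\delta$, we can write $f=c(\tau-z)(1+\eta(\tau))$ on $|\tau|\le2\delta A$. Here $z=O(1)$, $|\eta|\le1/2$, and $\eta=O(A^{-2})$ on $[-2,2]$.

On the ellipse $2\cosh y=\delta A$, $|f|$ is of order $A$. So (14) applies to $v=f/g$, with $\theta=O(A^{-2})$. The average of $\ln|1+\eta|$ does not depend on $y$ and is $O(A^{-2})$. Therefore $L$ has slope one at $y$, and

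$$L(y)=y+\ln(|c|/g)+O(A^{-2}).$$

By (9), only $\gamma_0$ lies below $y$, and $\gamma_0-\hat\gamma=y-L(y)$. Define $\ln\bar g$ to be this difference and use $\gamma_0\hat\gamma=0$.

(c) Now (17) becomes $f=-2E+w(w^2-3)/(A^2-w^2)$. As before $E=O(1)$, and then $|f|\le2g$ gives $E=O(A^{-2})$. Take any sequence of spectral energies with $A\to\infty$ and $A^2E\to e$. Then

$$f/g\to-(2e+2\cos3k)/\tilde g$$

uniformly on every strip. The limit is a Harper cocycle in the variable $3k$, with frequency $3\alpha$. By Lemma 1 with $r=0$, its exponent is $\max(\gamma',3y)-\ln\tilde g$ for some $\gamma'\ge\ln\tilde g$.

By continuity and (9), $\sum_i\max(0,y-\gamma_i)\to\max(0,3y-\gamma')$ for every $y$. So all three exponents tend to $\gamma'/3>0$. Lemma 2 then gives $\hat\gamma=0$ for large $A$, and hence $\gamma'=\ln\tilde g$. Every sequence has a subsequence of this kind, so the convergence is uniform. ∎

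The factors $1\pm2\epsilon^2/A^2$ of Ref. [2] are the first two terms of (16). The full formula shows that twisted crossings favor localization only for $\epsilon<A$, and favor the metal for $\epsilon>A$. It diverges at $2\epsilon^2=A^2$, which suggests that an arbitrarily weak potential could be localized there. Equation (15) shows that this is false and gives the true limit, about $2/A^2$ for large $A$. By part (c), this limit is approached by the whole band at an explicit coupling. For $A=6$, the offset of Fig. 2 of Ref. [2] in units of the hopping, the threshold drops from $2$ to $34-24\sqrt2\approx0.059$.

Some questions remain open. The phases here are defined by Lyapunov exponents. Positivity of $\gamma_0$ is the hypothesis of the localization theorem of Ref. [4], but we have not proved absolute continuity of the spectrum on the metallic side. At finite offsets the optimal couplings are not explicit and may depend on $\alpha$, although the threshold does not. We do not know whether the distance condition in Theorem 1(b) can be dropped when some chains are inactive. The Anderson, Fibonacci, and kicked Harper examples of Ref. [2] are not covered by our method.

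---

[1] P. G. Harper, Proc. Phys. Soc. A **68**, 874 (1955); S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980); S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[2] R. Ketzmerick, K. Kruse, and T. Geisel, Phys. Rev. Lett. **80**, 137 (1998), arXiv:cond-mat/9709054.

[3] M. Rossignolo and L. Dell'Anna, arXiv:1804.03086; X. Li and S. Das Sarma, arXiv:1808.05954; A. Goswami, P. Chatterjee, R. Modak, and S. Sahoo, arXiv:2505.17876.

[4] R. Han and W. Schlag, arXiv:2309.03423.

[5] A. Avila, Acta Math. **215**, 1 (2015). Theorem numbering as in arXiv:0905.3902.

[6] A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014).

[7] A. Haro and J. Puig, Nonlinearity **26**, 1163 (2013); L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, arXiv:2306.16387.

[8] J. Ye and J. You, arXiv:2611.15014.

[9] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[10] N. I. Achieser, *Theory of Approximation* (Ungar, New York, 1956).

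[11] K. Deimling, *Nonlinear Functional Analysis* (Springer, Berlin, 1985), Chap. 1.

[12] M. Herman, Comment. Math. Helv. **58**, 453 (1983).

[13] R. Johnson, J. Differential Equations **61**, 54 (1986).

[14] F. Delyon, J. Phys. A **20**, L21 (1987).

[15] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991); R. Han and C. A. Marx, arXiv:1612.04321.
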